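\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\ZPP}{\mathbf{ZPP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\coRP}{\mathbf{coRP}}
\newcommand{\BPT}{\mathbf{BPTIME}}
\newcommand{\ZPT}{\mathbf{ZPTIME}}
\newcommand{\At}{{\widetilde A}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Algebrization Barriers to Enumerating and Separating\\ Error Bounded Time Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is unknown whether $\BPP$ is captured by an effective list of clocked, error bounded algorithms, and whether polynomially more time gives such algorithms more power. We prove algebrization barriers for both problems. We construct an oracle such that, relative to its multilinear extension, no sound recursively enumerable theory captures $\BPP$, and none of $\ZPP$, $\RP$ and $\BPP$ has a complete problem. Relative to the same extension, every tally language in $\BPP$ is in zero-error linear time, and $\BPT(T^k)=\ZPT(T)$ for every $k$ and every superpolynomial time-constructible $T$. For time bounds of at least $2^n$ we determine exactly which gaps can be collapsed: the 1987 padding argument of Karpinski and Verbeek is optimal among algebrizing proofs.
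\end{abstract}

\section{Introduction}

Following Cobham~\cite{Cobham} and Buss~\cite{Buss}, logicians have described many complexity classes through programs that respect their resource bounds by construction. A description of this kind gives an effective list of programs for the class. The list in turn gives a complete problem, by universal simulation, and lower bounds, by diagonalization. No such list is known for $\BPP$. A probabilistic machine defines a language only if it is \emph{non-erratic}, meaning that on every input one of the two answers has probability at least $2/3$, and this property is undecidable.

Antonelli, Dal Lago, Davoli, Oitavem and Pistone~\cite{ADDOP} approach the difficulty through provability. To an arithmetical theory $\Th$ they attach the class $\BPP_\Th$ of languages having a polytime algorithm which $\Th$ proves to be non-erratic. They ask whether $\BPP_\Th=\BPP$ for some sound recursively enumerable (r.e.) theory. They also point to complete problems, to hierarchy theorems, and to the classes $\ZPP$ and $\RP$ as the next things to understand.

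These questions have resisted for about forty years. The best unconditional hierarchy theorem is still that of Karpinski and Verbeek~\cite{KV}, which separates $\BPT(G(n))$ from $\BPT(n)$ when some finite iterate of $G$ is exponential. No smaller gap is known, and no hierarchy is known for bounded error exponential time~\cite{LOS}. Relativization does not fully explain this. Much of the later progress, from hierarchies with advice~\cite{Barak,FS04} to pseudodeterministic constructions~\cite{LOS,CLORS}, rests on \emph{arithmetization}, which does not relativize. One could therefore hope that the same tools would eventually enumerate $\BPP$, or remove the advice from the hierarchy theorems.

In this paper we show that algebrizing arguments cannot enumerate $\BPP$, and cannot give a polynomial-gap hierarchy at any constructible superpolynomial time bound. We use the algebrization barrier of Aaronson and Wigderson~\cite{AW} in its strong form, where machines may query the \emph{multilinear} extension of the oracle over every finite field. Our contributions are the following.
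\begin{itemize}
\item We prove that the answers of countably many bounded error protocols can be written into their own input, where they can be read with zero error, unless the protocols can be made erratic. This \emph{recording theorem} occupies Sections~\ref{sec:prot} and~\ref{sec:rec}.
\item We deduce an algebraic oracle relative to which $\BPT(T^k)=\ZPT(T)$ for all $k$ and all superpolynomial time-constructible $T$, and tally $\BPP$ collapses to zero-error linear time (Section~\ref{sec:collapse}). Relative to this oracle there are no complete problems for $\ZPP$, $\RP$ or $\BPP$, and $\BPP_\Th\neq\BPP$ for every sound r.e.\ theory (Section~\ref{sec:provable}).
\item We show that, for time bounds of at least $2^n$, a constructible gap can be collapsed by an algebraic oracle if and only if the argument of Karpinski and Verbeek does not apply to it (Section~\ref{sec:KV}).
\end{itemize}
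These are barrier results, and they leave the unrelativized questions open. Our collapse at polynomial time bounds concerns tally languages. We do not obtain an algebraic oracle with $\BPP=\BPT(n)$.

\subparagraph*{Related Work}
Ordinary oracles without complete sets go back to Sipser~\cite{Sipser} for $\RP$ and to Hartmanis and Hemachandra~\cite{HH} for $\BPP$; see~\cite{HJV} for Turing reductions. The link between complete sets and enumerations is also in~\cite{HH}. Fortnow and Sipser~\cite{FS89} announced an oracle with $\BPP=\BPT(n)$ and later retracted it. Rettinger and Verbeek~\cite{RV} obtained the collapse for machines restricted to truth-table queries. The general plan of either encoding a machine or making it erratic comes from this line of work. On the positive side, hierarchies hold with one bit of advice~\cite{Barak,FS04,MP}, and under hardness assumptions~\cite{CNS}.

We know of no earlier algebrization barrier for either problem. The closest one is by Chen, Hu and Ren~\cite{CHR}, whose multilinear oracle gives $\mathbf{BPE}$ linear-size circuits. That collapse is non-uniform, whereas a hierarchy theorem can only be defeated by a uniform simulation.

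Our method builds on lower bounds for pseudodeterministic protocols, proved by Gavinsky~\cite{Gav} for parity queries, by G\"o\"os et al.~\cite{GHRSSY} for communication, and by Watson~\cite{Watson} for a problem with a zero-error protocol. The idea of changing an input distribution in small steps, and passing to a nearly monochromatic set after each step, is taken from~\cite{Gav,GHRSSY}. The absence of complete problems, taken alone, could presumably be extracted from these lower bounds. The collapse needs more. We must control infinitely many protocols, of unbounded cost, which read each other's recorded answers and may be non-erratic only because those answers are right.

\section{On Algebraic Oracles and Time Gaps}\label{sec:statement}

Our machines are multitape oracle Turing machines, and time bounds hold on every computation path. The class $\BPT^O(T)$ is defined by non-erratic machines with oracle $O$ and running time $O(T(n))$. The class $\ZPT^O(T)$ is defined by machines with this running time which are never wrong, but may decline to answer with probability at most $1/2$. Time-constructibility is always meant without an oracle. A function is \emph{superpolynomial} if it eventually exceeds every polynomial, and a \emph{tally} language is a subset of $1^*$. Logarithms are binary.

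For a language $A$, a finite field $\mathbb F$ and $z\in\mathbb F^m$, put
\[
\At_{\mathbb F}(z)=\sum_{u\in A\cap\{0,1\}^m}\ \prod_{j=1}^m\big(z_ju_j+(1-z_j)(1-u_j)\big).
\]
The \emph{multilinear extension} $\At$ is the oracle which, given a prime and an irreducible polynomial describing $\mathbb F$, a vector $z$ and an index $j$, returns the $j$-th bit of $\At_{\mathbb F}(z)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a language $A$ such that:
\begin{enumerate}
\item $\BPT^\At(T^k)=\ZPT^A(T)$ for every $k\ge1$ and every superpolynomial time-constructible $T$;
\item every tally language in $\BPP^\At$ belongs to $\ZPT^A(n)$;
\item no language in $\BPP^\At$ is hard for $\ZPT^A(n)$ under polytime Turing reductions with oracle $\At$.
\end{enumerate}
In particular, none of $\ZPP$, $\RP$, $\coRP$ and $\BPP$ has a complete problem relative to $\At$.
\end{theorem}

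The slow machines are given $\At$ and the fast ones only $A$, which is what a barrier in the sense of~\cite{AW} requires. The theorem remains true if $\At$ is restricted to fields of characteristic two, so it is also a barrier for affine relativization~\cite{AB}.

We derive Theorem~\ref{thm:main} from a statement about general gaps. Write $G^{(c)}$ for the $c$-th iterate of $G$.

\begin{defn}
A \emph{gap} is a nondecreasing $G:\mathbb N\to\mathbb N$ with $G(m)\ge m^2$. It is \emph{admissible} if, for every $c$, we have $G^{(c)}(m)\le 2^m$ for all large $m$. A function $T$ \emph{outgrows} $G$ if, for every $c$, we have $T(n)\ge G^{(c)}(n)$ for all large $n$.
\end{defn}

\begin{theorem}\label{thm:gap}
For every admissible gap $G$ there is a language $A$ such that, for every $e\geq 1$:
\begin{enumerate}
\item $\BPT^\At(G^{(e)}(T))=\ZPT^A(T)$ for every time-constructible $T$ that outgrows $G$;
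\item every tally language in $\BPT^\At(G^{(e)})$ belongs to $\ZPT^A(n)$;
\item for every $K\in\BPT^\At(G^{(e)})$, some tally language in $\ZPT^A(n)$ is not decidable in deterministic time $O(G^{(e)})$ with oracles $\At$ and $K$.
\end{enumerate}
\end{theorem}

The oracle reserves two regions for each computation. It announces the answer by filling about half of one region with ones and leaving the other blank. The difficulty is that the machine can inspect its own regions, and that changing one bit of $A$ changes most values of $\At$.

We therefore fill a region in steps so small that the machine's acceptance probability, averaged over a distribution of oracles, hardly moves. After a step, either the machine is often erratic and can be discarded, or it usually keeps its answer. In the second case, conditioning on one suitable run restores our confidence in that answer.

A machine may be discarded only if the machines treated before it remain correctly recorded, since it may rely on their records. So each answer requires a finite chain of other answers to be secured first, at larger and larger lengths. The hypotheses on $G$ and $T$ ensure that all this work is negligible compared with the size of a region.

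\section{Protocols and Tilted Measures}\label{sec:prot}

As in~\cite{AW}, we will view an oracle machine as a protocol between two parties, each holding part of the oracle. This section develops the facts about protocols that we need. Dense rectangles, the inner product gadget and density restoring partitions come from lifting theory~\cite{GLMWZ,GPW}. We prove the versions we use, since our gadgets have unbounded size and our measures are not uniform.

\subsection{Cells, Rectangles and Tilts}

\subparagraph*{Cells.}
The numbers $2^8,2^{16},2^{32},\dots$, each the square of the previous one, are called \emph{levels}. At level $\ell$ there are $2^\ell$ \emph{blocks}, named by the strings of length $\ell$, and each block consists of $2^\ell$ \emph{cells}. A \emph{point} $\omega=(x,y)$ assigns to each cell $c$ of level $\ell$ two strings $x_c,y_c$ of length $b_c=10\ell$. The cell \emph{shows} the bit $\langle x_c,y_c\rangle \bmod 2$, and we put $\chi_c=(-1)^{\langle x_c,y_c\rangle}$.

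For a finite set $S$ of cells, let $b(S)=\sum_{c\in S}b_c$ and $\chi_S=\prod_{c\in S}\chi_c$, and let $x_S,y_S$ be the restrictions of $x,y$ to $S$. With $\eta=10^{-3}$, summing over finite sets of cells gives
\begin{equation}\label{eq:sum}
\sum_{S\ne\emptyset}2^{|S|}2^{-0.4b(S)}\le\exp\Big(\sum_{\ell\text{ a level}}2^{1-2\ell}\Big)-1\le\eta .
\end{equation}

\subparagraph*{Rectangles.}
Let $\lambda$ be the uniform product measure on points. All events below depend on finitely many cells. A \emph{rectangle} is a nonempty event of the form $R=X\times Y$. We write $\Pr_R$ and $\Ex_R$ for probability and expectation under $\lambda$ conditioned on $R$. A cell is \emph{fixed} in $R$ if all points of $R$ agree on it, and $F(R)$ is the set of fixed cells. The \emph{deficit} of $R$ is
\[
\kappa(R)=\log\frac1{\lambda(R)}-1.96\,b(F(R)).
\]
Since $\lambda(R)\le2^{-2b(F(R))}$, we have $\kappa(R)\ge0.04\,b(F(R))\ge|F(R)|$.

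The rectangle $R$ is \emph{dense} if, for every nonempty finite $S$ disjoint from $F(R)$ and every $\alpha$, both $\Pr_R[x_S=\alpha]$ and $\Pr_R[y_S=\alpha]$ are at most $2^{-0.9b(S)}$.

For us, a \emph{deterministic protocol of cost $D$} is a partition of all points into at most $2^D$ rectangles, each labelled by an output bit. A \emph{protocol of cost $D$} is a finitely supported distribution over these, and a sample from the distribution is called its \emph{coins}. When several protocols are run and their outputs combined, their costs add up. Output $1$ is acceptance.

\subparagraph*{Tilts.}
A \emph{tilt} is a map $\beta$ from blocks to $[0,1]$ which equals $1$ on all but finitely many blocks. Write $\beta_c$ for its value on the block of $c$. Under the measure $\mu_\beta$ the cells are independent, and $(x_c,y_c)$ has density proportional to $1+\beta_c\chi_c$. Thus a block of tilt $1$ shows only zeros, and a block of tilt $0$ is uniform. Lowering a tilt can only enlarge the support.

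If $\mu_\beta(R)>0$, let $\nu_{R,\beta}$ be $\mu_\beta$ conditioned on $R$. If $R$ and an event $E$ depend only on a finite set $U$ of cells, then
\begin{equation}\label{eq:nu}
\nu_{R,\beta}(E)=\frac{\Ex_R[\one_EW]}{\Ex_R[W]},\qquad\text{where }W=\prod_{c\in U\setminus F(R)}(1+\beta_c\chi_c).
\end{equation}

\begin{lemma}\label{lem:dense}
Let $R$ be dense, and let $V$ be a finite set of cells disjoint from $F(R)$.
\begin{enumerate}
\item For every rectangle $R'$ we have $|\Ex_R[\one_{R'}\chi_V]|\le2^{-0.4b(V)}$.
\item For all $\gamma_c\in[-1,1]$ we have $\big|\Ex_R\big[\prod_{c\in V}(1+\gamma_c\chi_c)\big]-1\big|\le\eta$.
\item If $\mu_\beta(R)>0$ and $\beta_c=0$ on $V$, then under $\nu_{R,\beta}$ the cells of $V$ show any given pattern with probability at most $2\cdot2^{-|V|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, write $R'=X'\times Y'$, and put $f(\alpha)=\Pr_R[x\in X',\,x_V=\alpha]$ and $g(\alpha)=\Pr_R[y\in Y',\,y_V=\alpha]$. By density, $\|f\|_2^2$ and $\|g\|_2^2$ are at most $2^{-0.9b(V)}$. Since $x$ and $y$ are independent in $R$, the expectation equals $f^{\mathsf T}Hg$, where $H$ is the Hadamard matrix of order $2^{b(V)}$. This matrix has operator norm $2^{b(V)/2}$, which gives the bound.

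For 2, expand the product and use 1 and~\eqref{eq:sum}. For 3, the indicator of a pattern is $2^{-|V|}\prod_{c\in V}(1\pm\chi_c)$, and the factors of $W$ indexed by $V$ equal $1$. By~\eqref{eq:nu} and 2, the probability is at most $2^{-|V|}(1+\eta)/(1-\eta)$.
\end{proof}

\subsection{Moving a Tilt and Restoring Density}

On a dense rectangle, a protocol barely notices a small change of tilt. It is essential that the permitted change does not depend on the size of the block or on the deficit of the rectangle. The proof uses the polynomial method~\cite{NS} and A.~A.~Markov's inequality: a real polynomial of degree at most $D$, bounded in absolute value by $C$ on $[-1,1]$, has derivative at most $CD^2$ in absolute value there.

\begin{lemma}[Small Steps]\label{lem:step}
Let $R$ be dense and let $D\ge1$ be an integer. Let $\beta,\beta'$ be tilts which give $R$ positive measure and differ on a single block, by at most $1/(50D^2)$. Then the acceptance probabilities of a protocol of cost $D$ under $\nu_{R,\beta}$ and $\nu_{R,\beta'}$ differ by at most $0.05$.
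\end{lemma}
\begin{proof}
Let $h(\omega)\in[0,1]$ be the acceptance probability at $\omega$, and choose $U$ so that $R$ and $h$ depend only on $U$. For $s\in[-1,1]$, let $W_s$ be the product in~\eqref{eq:nu} with the tilt of the distinguished block replaced by $s$. Put $p(s)=\Ex_R[hW_s]$. Since $W_s\ge0$, Lemma~\ref{lem:dense} gives $0\le p(s)\le1+\eta$.

Expand $W_s$ as a sum over $S\subseteq U\setminus F(R)$. The function $h$ is an average of sums of at most $2^D$ indicators of rectangles, so $|\Ex_R[h\chi_S]|\le2^D2^{-0.4b(S)}$. By~\eqref{eq:sum}, the terms with $|S|>D$ contribute at most $\eta$ in absolute value. The other terms form a polynomial in $s$ of degree at most $D$, bounded by $2$ on $[-1,1]$. By Markov's inequality this polynomial changes by at most $0.04$ between the two tilts.

Finally, by~\eqref{eq:nu} and Lemma~\ref{lem:dense}, each of the two acceptance probabilities is within $\eta$ of the corresponding value of $p$. The difference is thus at most $0.04+4\eta$.
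\end{proof}

Conditioning on a run of a protocol may destroy density. The next lemma restores it at a small price.

\begin{lemma}[Restoring Density]\label{lem:restore}
Let $R$ be dense with $\mu_\beta(R)>0$. Every partition of $R$ into at most $2^D$ rectangles has a finite refinement into dense rectangles with the following property. For every $u>0$, the pieces $R'$ with $\kappa(R')>\kappa(R)+D+2u$ have total $\nu_{R,\beta}$-measure at most $2^{1-u}$.
\end{lemma}
\begin{proof}
For a rectangle $P$, put $\phi(P)=\lambda(P)^{1/2}\,2^{-0.96b(F(P))}$. Passing to a subrectangle can only enlarge the set of fixed cells. By Cauchy--Schwarz, the sum of $\phi$ over the given partition is therefore at most $2^{D/2}\phi(R)$. Let $U$ be a finite set of cells on which all its members depend.

Suppose that a piece $P$ is not dense, say $\pi=\Pr_P[x_S=\alpha]>2^{-0.9b(S)}$ with $S$ nonempty and disjoint from $F(P)$; the case of $y$ is symmetric. We may assume $S\subseteq U$, since the other cells are uniform and independent. Split $P$ into the part where $x_S\ne\alpha$ and the parts where $x_S=\alpha$ and $y_S=\alpha'$, one for each $\alpha'$, omitting empty parts.

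The first part has $\phi$-value at most $\phi(P)\sqrt{1-\pi}\le\phi(P)(1-\pi/2)$. The other parts fix $S$. By Cauchy--Schwarz their $\phi$-values add up to at most
\[
\phi(P)\sqrt\pi\;2^{b(S)/2}\,2^{-0.96b(S)}\le\phi(P)\,\pi\,2^{-0.01b(S)}\le\phi(P)\,\pi/2 .
\]
So the sum of $\phi$ does not increase. Each split produces at least two parts, all depending only on $U$. Hence the process ends, with dense pieces $R'$ satisfying $\sum\phi(R')\le2^{D/2}\phi(R)$.

For a final piece, let $I=F(R')\setminus F(R)$ and $\Delta=\kappa(R')-\kappa(R)$. On $R'$, each factor of $W$ indexed by $I$ is a constant between $0$ and $2$. Applying Lemma~\ref{lem:dense} to both $R'$ and $R$, we get
\[
\nu_{R,\beta}(R')\le2\cdot2^{|I|}\,\frac{\lambda(R')}{\lambda(R)}
=2\cdot2^{|I|-0.02b(I)}\,2^{-\Delta/2}\,\frac{\phi(R')}{\phi(R)}
\le2\cdot2^{-\Delta/2}\,\frac{\phi(R')}{\phi(R)} .
\]
Summing over the pieces with $\Delta>D+2u$ proves the lemma.
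\end{proof}

\section{Recording Non-Erratic Computations}\label{sec:rec}

Fix an admissible gap $G$. For every $c$ and all large $\ell$,
\begin{equation}\label{eq:subexp}
G^{(c)}(\ell)\le G^{(c+1)}\big(\lceil\sqrt\ell\,\rceil\big)\le2^{\lceil\sqrt\ell\,\rceil}.
\end{equation}

\begin{defn}
An \emph{item} $i$ consists of a level $\ell_i$, two blocks $B_i^0,B_i^1$ of that level, an integer $t_i\ge\ell_i$, and a protocol of cost $t_i$ which depends only on cells of level at most $t_i$.

At a point $\omega$, the item has \emph{value} $v$ if its protocol outputs $v$ with probability at least $2/3$. It is \emph{erratic} at $\omega$ if it has no value there. The point \emph{records} $v$ for $i$ if at least a third of the cells of $B_i^v$ show $1$ and no cell of $B_i^{1-v}$ does.
\end{defn}

\begin{defn}
A \emph{task} is a set of items such that:
\begin{description}
\item[(T1)] for some $c$, all its items satisfy $t_i\le G^{(c)}(\ell_i)$;
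\item[(T2)] for every $c$, the number of its items of level at most $G^{(c)}(\ell)$ is $2^{o(\ell)}$.
\end{description}
\end{defn}

\begin{theorem}[Recording]\label{thm:rec}
Let tasks $1,2,\dots$ be given, with no block used twice. There is a point $\omega$ such that, for every task, one of the following holds:
\begin{enumerate}
\item some item of the task is erratic at $\omega$;
\item all but finitely many items of the task have a value at $\omega$, and $\omega$ records it.
\end{enumerate}
\end{theorem}

The rest of the section proves this theorem.

\subsection{Configurations and Conditions}

A \emph{plan} $P$ is a finite set of task indices, each with a starting level. An item is \emph{active} if its task is in the plan and its level is at least the starting level of that task. An active item $i$ \emph{needs} an active item $i'$ if $i'$ belongs to a task of smaller index and $\ell_{i'}\le t_i$. We write $P_{<k}$ for the part of $P$ with indices below $k$.

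\begin{defn}\label{def:conf}
A \emph{configuration} of level $L$ for a plan is a tuple $(R,\beta,Q,v)$ as follows.
\begin{description}
\item[(a)] $R$ is a dense rectangle, $\beta$ is a tilt with $\mu_\beta(R)>0$, and all cells of level below $L$ are fixed in $R$. Their contents form the \emph{stem}.
\item[(b)] $Q$ is a finite set of active items. It contains every active item of level below $L$ and every item needed by one of its members. The map $v$ assigns a bit $v_i$ to each $i\in Q$.
\item[(c)] For every active item $i$ and bit $a$ we have $\beta(B_i^a)=1$, except possibly when $i\in Q$ and $a=v_i$.
\item[(d)] Every member of $Q$ which has level below $L$, or is needed by a member of $Q$, is ready.
\end{description}
Here a member $i$ of level below $L$ is \emph{ready} if at least a third of the cells of $B_i^{v_i}$ show $1$ in the stem. A member of level at least $L$ is \emph{ready} if $\beta(B_i^{v_i})=0$.

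Let $\Phi$ be the event that every $i\in Q$ has value $v_i$. The configuration is a \emph{condition} if
\[
\kappa(R)\le2^{L/4},\qquad\sum_{i\in Q}t_i\le2^{L/100},\qquad\nu_{R,\beta}(\Phi)\ge2^{-L}.
\]
\end{defn}

By (a), (c) and (d), the stem records $v_i$ for every active item $i$ of level below $L$. Deleting from $Q$ the items of tasks $k,k+1,\dots$ turns a configuration for $P$ into one for $P_{<k}$, and a condition into a condition. We call this \emph{restriction}.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $(R,\beta,Q,v)$ be a configuration of level $L$ with $\kappa(R)\le2^{L/2}$ and $\sum_{i\in Q}t_i\le2^{L/50}$. Let $L'>L$ be a level such that all active items of level below $L'$ are ready members of $Q$. Let $E\subseteq\Phi$ be an event with $\nu_{R,\beta}(E)\ge2^{-10L}$. Then there is $R'\subseteq R$, meeting $E$, such that $(R',\beta,Q,v)$ is a condition of level $L'$.
\end{lemma}
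\begin{proof}
The levels below $L'$ are at most $\sqrt{L'}$, so their cells hold at most $D=2^{3\sqrt{L'}}$ bits in total. Partition $R$ according to these bits, and apply Lemma~\ref{lem:restore} with $u=11L$. Apart from pieces of total measure at most $2^{1-11L}$, every piece has deficit at most $2^{L/2}+D+22L\le2^{L'/4}$.

Consider a block of tilt $0$ whose level $\ell$ satisfies $L\le\ell<L'$. At most $\kappa(R)\le2^{\ell/2}$ of its cells are fixed in $R$. By Lemma~\ref{lem:dense}(3) and Hoeffding's inequality, the probability that fewer than a third of its cells show $1$ is at most $2\exp(-2^\ell/25)$. The sum of these probabilities over all such blocks is below $2^{-11L}$.

Discard the pieces on which some such block fails, and those of excessive deficit. The remaining pieces contain a part of $E$ of measure at least $2^{-10L}-3\cdot2^{-11L}\ge2^{-11L}$. So one of them, $R'$, has positive measure and satisfies $\nu_{R',\beta}(E)\ge2^{-11L}\ge2^{-L'}$. All members of $Q$ of level below $L'$ are ready in the new stem, and $2^{L/50}\le2^{L'/100}$. The other requirements are inherited.
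\end{proof}

\subsection{Extending a Condition}

\begin{defn}
Let $P$ be a plan with indices below $k$. Task $k$ is \emph{safe} for $P$ over a stem $\sigma$ if there is no condition for $P$, of any level $L'$, whose stem extends $\sigma$ and makes some item $i$ of task $k$ with $t_i<L'$ erratic.
\end{defn}

Here a stem counts as an extension of itself. Safety over $\sigma$ implies safety over every extension of $\sigma$.

\begin{lemma}[Extension]\label{lem:extend}
For every $k\ge0$ there is a level $L_k$ with the following property. Let $P$ be a plan with indices at most $k$. Let a condition for $P$ be given, of level $L\ge L_k$ and with stem $\sigma$. Suppose that each task $j$ of $P$ is safe for $P_{<j}$ over $\sigma$. Then there is a condition for $P$ of level $L^2$ whose stem extends $\sigma$.
\end{lemma}
\begin{proof}
Let $Q^+$ be obtained from the item set of the given condition by adding the active items of level $L$ and closing under needs. A chain of needs has at most $k$ members. By (T1), every added item thus satisfies $\ell_i\le t_i\le G^{(c)}(L)$, where $c$ depends only on $k$. By (T2) and~\eqref{eq:subexp}, the sum of $t_i$ over the added items is $2^{o(L)}$, uniformly in the plan and the condition. Put $D=2^{L/32}$, and choose $L_k$ so large that
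\[
\sum_{i\in Q^+}t_i\le2^{L/50},\qquad(200L+1)\,2^{L/50}\le D .
\]
Call a configuration $(R,\beta,Q,v)$ for $P$ \emph{small} if it has level $L$ and stem $\sigma$, and satisfies $Q\subseteq Q^+$ and $\kappa(R)\le2^{L/2}$.

\medskip\noindent\emph{Claim 1. In a small configuration, with $\nu_{R,\beta}$-probability at least $1-2^{-9L}$, either $\Phi$ holds or some $i\in Q$ has value $1-v_i$.}

\smallskip
For $i\in Q$ belonging to task $j$, let $E_i$ be the event that $i$ is erratic and every $i'\in Q$ from a task below $j$ has value $v_{i'}$. If neither alternative of the claim holds, then $E_i$ holds for an erratic item $i$ of least task index. Since $|Q|\le2^L$, it suffices to show that $\nu_{R,\beta}(E_i)<2^{-10L}$.

If $t_i<L$, then $\sigma$ determines whether $i$ is erratic. It is not, by safety applied to the restriction of the given condition to $P_{<j}$. So $E_i$ has probability zero.

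If $t_i\ge L$, let $L'$ be the least level above $t_i$, and restrict the small configuration to $P_{<j}$. Every active item of $P_{<j}$ of level below $L'$ is needed by $i$, so it is a ready member of $Q$. Suppose that $\nu_{R,\beta}(E_i)\ge2^{-10L}$. Then Lemma~\ref{lem:freeze} gives a condition for $P_{<j}$ of level $L'$ whose rectangle meets $E_i$. Its stem extends $\sigma$ and, since $t_i<L'$, makes $i$ erratic. This contradicts safety and proves the claim.

\medskip
The \emph{tester} of a small configuration runs the protocol of each $i\in Q$ independently $200L+1$ times. It accepts if, for every $i$, the majority output is $v_i$. Its cost is at most $D$. By Hoeffding's inequality and a union bound, it accepts with probability at least $1-2^{-9L}$ at points of $\Phi$. At points where some $i\in Q$ has value $1-v_i$, it accepts with probability at most $2^{-9L}$.

\medskip\noindent\emph{Claim 2. Suppose that the tester of a small configuration $(R,\beta,Q,v)$ accepts with probability at least $2^{-2L}$ under $\nu_{R,\beta}$. Then there is a dense $R'\subseteq R$ of positive $\mu_\beta$-measure with $\kappa(R')\le\kappa(R)+2D$ and $\nu_{R',\beta}(\Phi)\ge0.99$.}

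\smallskip
By Claim 1, the probability that the tester accepts while $\Phi$ fails is at most $2^{1-9L}$. For each choice of coins, the tester partitions $R$ into at most $2^D$ rectangles. Refine this partition by Lemma~\ref{lem:restore} with $u=10L$, noting that $D+20L\le2D$.

With probability at least $2^{-2L}-2^{1-10L}\ge2^{-2L-1}$, over the coins and the point, the tester accepts and the piece containing the point has deficit at most $\kappa(R)+2D$. Conditioned on this event, $\Phi$ fails with probability at most $2^{2-7L}\le0.01$. By averaging, the same bound holds conditioned on some particular coins and piece $R'$. This proves the claim.

\medskip
Replacing $R$ by $R'$ will be called a \emph{repair}. It yields a configuration whose tester accepts with probability at least $0.98$. The tester of the given condition accepts with probability at least $2^{-L}(1-2^{-9L})\ge2^{-2L}$, so we can begin with a repair. We then go through the items $i\in Q^+$ in nondecreasing order of task index, and do the following.
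\begin{enumerate}
\item If $i$ is not in the current set $Q$, add it. The items it needs have already been treated and are ready. Also, $i$ has level at least $L$ and no current member needs it. So either choice of $v_i$ gives a configuration. The acceptance probabilities of the two resulting testers add up to that of the previous tester. Choose $v_i$ so that this probability is at least $0.49$, and repair.
\item If $i$ is not ready, then by (d) it has level at least $L$ and no current member needs it. Lowering $\beta(B_i^{v_i})$ therefore preserves Definition~\ref{def:conf}. Lower it to $0$ in $50D^2$ equal steps, and repair after each step. This is possible because, by Lemma~\ref{lem:step}, the tester still accepts with probability at least $0.93$ after a step.
\end{enumerate}
There are at most $1+|Q^+|(1+50D^2)\le100D^3$ repairs. So the deficit never exceeds $2^{L/4}+200D^4\le2^{L/2}$, and all these configurations are small, as the claims require.

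At the end, $Q=Q^+$, all its members are ready, and $\Phi$ has probability at least $0.99$. Apply Lemma~\ref{lem:freeze} with $L'=L^2$ and $E=\Phi$.
\end{proof}

\subsection{The Limit Point}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We proceed in rounds $k=1,2,\dots$. Before round $k$ we have a plan $P$ with indices below $k$ and a condition for it of level at least $L_{k-1}$. Each task $j$ of $P$ is safe for $P_{<j}$ over the current stem. Initially $P$ and $Q$ are empty, $\beta\equiv1$, and $R$ just fixes the cells below level $L_0$ to strings of zeros.

In round $k$, apply Lemma~\ref{lem:extend} at least once, and until the level is at least $L_k$. Then there are two cases.
\begin{itemize}
\item If task $k$ is not safe for $P$ over the current stem, pass to a condition that witnesses this, and leave $P$ unchanged.
\item Otherwise add $k$ to $P$. Choose its starting level above the current level and above all blocks of tilt different from $1$. No older item needs an item of task $k$, so the current tuple is a condition for the enlarged plan.
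\end{itemize}
In both cases the invariant is preserved.

The stems extend one another and their levels are unbounded, so they define a point $\omega$. If task $k$ fell under the first case, one of its items is erratic at $\omega$. Otherwise, all but finitely many of its items are active from round $k$ on. For such an item $i$, take a later condition of level above $t_i$. Then $i\in Q$ and the stem records $v_i$. Moreover $\Phi$ has positive probability, and the value of $i$ depends only on the stem. So $i$ has value $v_i$ at $\omega$.
\end{proof}

\section{Collapsing Probabilistic Time}\label{sec:collapse}

\subparagraph*{From Points to Oracles.}
A point $\omega$ defines a language $A$ as follows. Let $c$ be the cell with address $r\in\{0,1\}^\ell$ in the block of level $\ell$ named $w$. For $1\le j\le20\ell$, written with $\ell$ bits, put the string $wrj$ in $A$ if the $j$-th bit of $x_cy_c$ is $1$. No other string is in $A$.

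The following is the transfer principle of~\cite{AW}.

\begin{lemma}\label{lem:transfer}
As a function of $\omega$, the first $t$ steps of a probabilistic machine with oracle $\At$, on a fixed input, can be simulated by a protocol of cost $O(t^2)$ which depends only on cells of level at most $t$.
\end{lemma}
\begin{proof}
The sum defining $\At_{\mathbb F}(z)$ splits into a part determined by $x$ and a part determined by $y$. Only levels at most $t$ contribute to it, and the field elements in a query have $O(t)$ bits. For fixed coins, the two parties answer each of the at most $t$ queries by announcing their parts. The points that produce a given transcript form a rectangle.
\end{proof}

Records are easy to read. Given the names of the two blocks of an item of level $\ell$, sample two cells from each block and compute the bits they show. Answer $a$ if a $1$ is seen in $B_i^a$, and otherwise decline to answer. This \emph{decoder} uses only the oracle $A$ and takes $O(\ell^3)$ steps. If $v$ is recorded, it answers $v$ with probability at least $5/9$, and it never answers $1-v$.

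\subparagraph*{The Tasks.}
We use two countable families of tasks, arranged in a single sequence. Each item has a \emph{label} $u\in\{0,1\}^*$. In task $k$, an item of level $\ell$ with label $u$ uses as $B_i^a$ the block named $1^k0\,a\,u\,1\,0\cdots0$. It is omitted if $k+|u|+3>\ell$. No block is used twice. Below, $M$ ranges over probabilistic oracle machines and $d$ over positive integers. A computation that is stopped early has output $0$.

\emph{Simulation tasks.} Let $T$ be time-constructible and outgrow $G$. The task $(M,d,T)$ has one item for each input $u$ with $T(|u|)\ge2^{24}$. Its label is $u$, and its level is the largest level $\ell$ with $\ell^3\le T(|u|)$, so that $T(|u|)<\ell^6$. Its protocol simulates $M$ on $u$ for $G^{(d)}(T(|u|))$ steps. Since $T$ is superpolynomial, only finitely many inputs lack an item.

We have $\ell^6\le G^{(3)}(\ell)$. By Lemma~\ref{lem:transfer} we can therefore take $t_i=G^{(c)}(\ell_i)$ for a suitable constant $c$, which gives (T1). For (T2), suppose that the item of $u$ has level at most $G^{(c)}(m)$. Then $T(|u|)<G^{(c+3)}(m)$. If $m$ is large and $|u|\ge\sqrt m$, then
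\[
T(|u|)\ge G^{(c+4)}(|u|)\ge G^{(c+3)}(m),
\]
a contradiction. So $|u|<\sqrt m$, and there are $2^{o(m)}$ such items.

\emph{Diagonal tasks.} Assign to each level $\ell$ a deterministic machine $N_\ell$ with two oracles, in such a way that every such machine occurs infinitely often. The task $(M,d)$ has one item at each level $\ell$, with empty label. Its protocol simulates $N_\ell$ on $1^{\ell^3}$ for $s=G^{(d)}(\ell^3)$ steps and outputs the opposite bit. The first oracle is $\At$. A query $q$ to the second oracle is answered by the majority of $100s+1$ runs of $M$ on $q$, each stopped after $G^{(d)}(|q|+2)$ steps. The whole computation takes time polynomial in $G^{(d)}(s+2)$, so (T1) can again be met. Property (T2) follows from~\eqref{eq:subexp}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\omega$ be the point given by Theorem~\ref{thm:rec} for these tasks, and let $A$ be its language.

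For 1, let $M$ decide a language $K\in\BPT^\At(G^{(e)}(T))$ within that time bound. Choose $d$ so large that $M$ is never stopped early in the task $(M,d,T)$. No item of this task is erratic. Hence, for all but finitely many $u$, the point records whether $u\in K$. A machine can compute $T(|u|)$, the level and the two block names, and then run the decoder, in $O(T(|u|))$ steps. The exceptions are kept in a finite table. So $K\in\ZPT^A(T)$. The reverse inclusion is immediate.

For 2, let $K\in\BPT^\At(G^{(e)})$ be tally. Let $K'$ consist of the binary expansions of the numbers $n\ge1$ with $1^n\in K$. On inputs of length $m$, the language $K'$ is decidable in bounded error time $O(G^{(e)}(2^m))$. The function $2^m$ outgrows $G$, so $K'\in\ZPT^A(2^m)$ by 1. The expansion of $n$ has length $m$ with $2^m\le2n$, so $K\in\ZPT^A(n)$.

For 3, let $M$ decide $K$ in time $O(G^{(e)})$. Choose $d>e$ so large that $M$ is never stopped early in the task $(M,d)$. By Hoeffding's inequality, all the majority votes in one item are correct with probability at least $2/3$. So the item of level $\ell$ has a value, namely the opposite of the output of $N_\ell$ with oracles $\At$ and $K$. All but finitely many of these values are recorded. The decoder therefore shows that
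\[
K^*=\{1^{\ell^3}:\text{the item of level $\ell$ has value }1\}
\]
is in $\ZPT^A(n)$. A deterministic machine with running time $O(G^{(e)})$ equals $N_\ell$ for infinitely many $\ell$, and for large $\ell$ it is not stopped early. With oracles $\At$ and $K$, it then disagrees with $K^*$ on $1^{\ell^3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find a superpolynomial admissible gap which is outgrown by every superpolynomial time-constructible function. List these functions as $T_1,T_2,\dots$, with $T_1(n)=2^n$. Choose $0=m_2<m_3<\cdots$, with $m_3\geq 2$, so that for all $j\ge3$,
\[
m_{j+1}\ge m_j^{\,j^j}\qquad\text{and}\qquad m^{(j+1)^j}\le\min\{T_1(m),\dots,T_j(m)\}\ \text{ for all }m\ge m_j .
\]
Put $G(m)=m^j$ for $m_j\le m<m_{j+1}$. For $j\ge3$ and such an $m$, induction on $c\le j$ gives $G^{(c)}(m)\le m^{(j+1)^c}<m_{j+2}$. Hence every $T_i$ outgrows $G$, and in particular $G$ is admissible. As $G$ eventually exceeds every polynomial, Theorem~\ref{thm:gap} gives all three statements.
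\end{proof}

A larger gap collapses all of bounded error exponential time.

\begin{corollary}
There is a language $A$ such that $\mathbf{BPEXP}^\At=\ZPT^A(2^{n^\varepsilon})$ for every rational $\varepsilon>0$.
\end{corollary}
\begin{proof}
Take $G(m)=\max\{m^2,m^{\lceil\log m\rceil}\}$ for $m\geq 1$, and $G(0)=0$. Its iterates are quasi-polynomial, so it is admissible and $T(n)=2^{\lceil n^\varepsilon\rceil}$ outgrows it. Moreover $G^{(e)}(T(n))\ge2^{n^{\varepsilon2^e}}$. Apply Theorem~\ref{thm:gap}(1).
\end{proof}

\section{Unprovably $\BPP$ Problems}\label{sec:provable}

We return to the question of~\cite{ADDOP}. There, an algorithm is presented by a formula which is provably total in a bounded theory, and so comes with an explicit polynomial time bound. We work directly with \emph{clocked machines}: pairs $(M,k)$, where the probabilistic machine $M$ is stopped after $(n+2)^k$ steps on inputs of length $n$.

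\begin{defn}
Let $\Th$ be a theory in the language of arithmetic with a predicate for $A$. The class $\BPP^\At_\Th$ consists of the languages decided, with oracle $\At$, by a clocked machine which $\Th$ proves to be non-erratic with that oracle. The theory is \emph{sound} if its axioms hold in $(\mathbb N,A)$.
\end{defn}

\begin{theorem}\label{thm:enum}
Let $A$ be as in Theorem~\ref{thm:main}. For every list of clocked machines which is r.e.\ in $A$ and whose members are non-erratic with oracle $\At$, some language in $\ZPT^A(n)$ is decided by no member of the list. In particular, if $\Th$ is sound and r.e.\ in $A$, then
\[
\ZPT^A(n)\not\subseteq\BPP^\At_\Th,\qquad\text{and hence}\qquad\BPP^\At_\Th\ne\BPP^\At .
\]
\end{theorem}
\begin{proof}
We use the universal language of the list, as in~\cite{HH}. Let $K$ consist of the strings $1^s\,0\,1^t\,0\,u$ such that the enumeration outputs a clocked machine $(M,k)$ at step $s$, we have $(|u|+2)^k\le t$, and this machine accepts $u$ with probability at least $2/3$. All listed machines are non-erratic, so $K\in\BPP^\At$. Every language decided by a listed machine reduces to $K$ in polynomial time. By Theorem~\ref{thm:main}(3), these languages cannot cover $\ZPT^A(n)$. For the last statement, list the machines which $\Th$ proves to be non-erratic.
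\end{proof}

The theory may be as strong as we like, provided it is sound and r.e.\ in $A$. For instance, it may contain all the identities defining $\At$. Clocked machines for $\ZPP$, $\RP$ or $\coRP$ can be effectively turned into non-erratic ones, so none of these classes can be enumerated relative to $\At$ either.

The opposite situation also occurs. If $A$ is $\mathbf{PSPACE}$-complete, then $\At$ is computable in polynomial space (see~\cite{AW}), and so $\BPP^\At=\mathbf P^A$. The clocked deterministic machines then enumerate $\BPP^\At$. Thus \emph{neither} answer to the enumeration problem holds relative to all multilinear extensions.

\section{On Karpinski and Verbeek's Hierarchy}\label{sec:KV}

The argument of~\cite{KV} composes a supposed collapse with itself until it contradicts brute-force diagonalization. Admissibility says precisely that this process never reaches an exponential gap. For time bounds of at least $2^n$, we obtain an exact dichotomy.

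\begin{theorem}
For a time-constructible gap $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is admissible.
\item There is a language $A$ such that $\BPT^\At(G(T))=\BPT^\At(T)$ for every time-constructible $T\ge2^n$.
\item There is an oracle $O$ such that $\BPT^O(G(T))=\BPT^O(T)$ for every time-constructible $T\ge2^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is admissible, every $T\ge2^n$ outgrows it, so 1 implies 2 by Theorem~\ref{thm:gap}. Clearly 2 implies 3.

The remaining implication is the argument of~\cite{KV}. Assume 3, and put $T_j(n)=G^{(j)}(2^n)$. These functions are time-constructible, so $\BPT^O(T_j)=\BPT^O(2^n)$ for every $j$. Suppose that $G^{(c)}(m)>2^m$ for infinitely many $m$. For a large such $m$, choose $n$ with $4^n\le m<4^{n+1}$. Then
\[
T_{c+2}(n)\ge G^{(c)}(16^n)\ge G^{(c)}(m)>2^{4^n}.
\]
Consider the deterministic machine which reads its input $u$, of length $n$, as a padded code of a probabilistic oracle machine $M$. It runs $M$ on $u$ for $n2^n$ steps with every choice of coins, and answers opposite to the majority. It rejects if this takes more than $T_{c+2}(n)$ steps. Its language is in $\BPT^O(T_{c+3})$. For each fixed $M$ it finishes at infinitely many lengths, so its language is not in $\BPT^O(2^n)$. This is a contradiction.
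\end{proof}

Within this range, then, arithmetization rules out no collapse that padding does not already rule out.

\section{Conclusion}

An effective list of clocked algorithms for $\BPP$, a sound r.e.\ theory capturing it, or a complete problem for it would each require a non-algebrizing proof. The same holds for $\ZPP$ and $\RP$. It also holds for any advice-free hierarchy theorem with a polynomial gap which applies to a constructible superpolynomial time bound, or which is witnessed by a tally language. All these statements follow from one fact: a protocol that cannot be made erratic can be made to keep its answer while that answer is written into its input.

\subparagraph*{Future Work}
The main case we leave open is an algebraic oracle with $\BPP=\BPT(n^c)$ for a constant $c$. Our proof needs (T2), which fails there, because a chain of needs reaches lengths with more inputs than the original block has cells. Conversely, an algebrizing proof of $\BPP\ne\BPT(n^c)$ would have to exploit this abundance of inputs, and could not carry over to larger time bounds. It would also be interesting to treat $\mathbf{MA}$ and $\mathbf{BQP}$, for which our repair step has no evident analogue.

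\begin{thebibliography}{99}\small

\bibitem{AW} S.~Aaronson and A.~Wigderson. Algebrization: a new barrier in complexity theory. \emph{ACM Trans. Comput. Theory} 1(1), 2009.

\bibitem{ADDOP} M.~Antonelli, U.~Dal Lago, D.~Davoli, I.~Oitavem and P.~Pistone. Enumerating error bounded polytime algorithms through arithmetical theories (extended version). arXiv, November 2023.

\bibitem{AB} B.~Ayd{\i}nl{\i}o\u{g}lu and E.~Bach. Affine relativization: unifying the algebrization and relativization barriers. \emph{ACM Trans. Comput. Theory} 10(1), 2018.

\bibitem{Barak} B.~Barak. A probabilistic-time hierarchy theorem for ``slightly non-uniform'' algorithms. RANDOM 2002.

\bibitem{Buss} S.~Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{CNS} J.-Y.~Cai, A.~Nerurkar and D.~Sivakumar. Hardness and hierarchy theorems for probabilistic quasi-polynomial time. STOC 1999.

\bibitem{CHR} L.~Chen, Y.~Hu and H.~Ren. New algebrization barriers to circuit lower bounds via communication complexity of Missing-String. arXiv:2511.14038.

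\bibitem{CLORS} L.~Chen, Z.~Lu, I.~C.~Oliveira, H.~Ren and R.~Santhanam. Polynomial-time pseudodeterministic construction of primes. FOCS 2023.

\bibitem{Cobham} A.~Cobham. The intrinsic computational difficulty of functions. In \emph{Logic, Methodology and Philosophy of Science}, North-Holland, 1965.

\bibitem{FS04} L.~Fortnow and R.~Santhanam. Hierarchy theorems for probabilistic polynomial time. FOCS 2004.

\bibitem{FS89} L.~Fortnow and M.~Sipser. Probabilistic computation and linear time. STOC 1989. Retraction in STOC 1997.

\bibitem{Gav} D.~Gavinsky. Unambiguous parity-query complexity. arXiv:2401.11274.

\bibitem{GHRSSY} M.~G\"o\"os, N.~Harms, A.~Riazanov, A.~Sofronova, D.~Sokolov and W.~Yuan. Pseudodeterministic communication complexity. arXiv:2511.04794.

\bibitem{GLMWZ} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J. Comput.} 45(5), 2016.

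\bibitem{GPW} M.~G\"o\"os, T.~Pitassi and T.~Watson. Query-to-communication lifting for BPP. FOCS 2017.

\bibitem{HH} J.~Hartmanis and L.~Hemachandra. Complexity classes without machines: on complete languages for UP. \emph{Theoret. Comput. Sci.} 58, 1988.

\bibitem{HJV} L.~Hemaspaandra, S.~Jain and N.~Vereshchagin. Banishing robust Turing completeness. \emph{Int. J. Found. Comput. Sci.} 4(3), 1993.

\bibitem{KV} M.~Karpinski and R.~Verbeek. On the Monte Carlo space constructible functions and separation results for probabilistic complexity classes. \emph{Inform. and Comput.} 75, 1987.

\bibitem{LOS} Z.~Lu, I.~C.~Oliveira and R.~Santhanam. Pseudodeterministic algorithms and the structure of probabilistic time. STOC 2021. arXiv:2103.08539.

\bibitem{MP} D.~van Melkebeek and K.~Pervyshev. A generic time hierarchy with one bit of advice. \emph{Comput. Complexity} 16, 2007.

\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 1994.

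\bibitem{RV} R.~Rettinger and R.~Verbeek. Monte-Carlo polynomial versus linear time: the truth-table case. FCT 2001.

\bibitem{Sipser} M.~Sipser. On relativization and the existence of complete sets. ICALP 1982.

\bibitem{Watson} T.~Watson. Pseudodeterminism and $\mathrm{MA}\neq\mathrm{NP}^{\mathrm{BPP}}$ in communication complexity. arXiv:2608.26425.

\end{thebibliography}

\end{document}
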